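\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\ly}{\langle y\rangle}
\newcommand{\ub}{\bar u}
\newcommand{\ut}{\tilde u}

\begin{document}

\title[Global existence and breakdown for MHD boundary layers]{MHD boundary layers in Sobolev spaces without monotonicity: global existence and breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

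\begin{abstract}
We consider the two-dimensional MHD boundary layer equations at a no-slip, perfectly conducting wall. Liu, Xie and Yang solved them locally in time when the tangential magnetic field is positive. For a constant outflow and any positive viscosity and resistivity, we prove that all data near an arbitrary shear flow with positive field give global solutions, which converge to the Stokes layer. The shear flow need not be small or monotone. The perturbation is measured in an unweighted Sobolev norm with two derivatives along the field and one normal derivative. Data of any size give global solutions once the outer field is strong enough. On the other hand, positivity of the field alone does not imply global existence: we construct smooth data with a uniform magnetic field for which the solution breaks down in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

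When a conducting fluid moves along a wall, and its viscosity and resistivity are small and comparable, the velocity and the magnetic field adjust to the boundary conditions within a thin layer. For a no-slip, perfectly conducting wall, the layer is described by the following problem in $\Omega=\bT\times\bR_+$, $\bT=\bR/2\pi\mathbb Z$ (see \cite{GP,LXY} for the derivation):
\begin{equation}\label{bl}
\begin{cases}
\p_tu_1+u_1\p_xu_1+u_2\p_yu_1-h_1\p_xh_1-h_2\p_yh_1=\mu\p_y^2u_1-P_x,\\
\p_th_1+\p_y(u_2h_1-u_1h_2)=\kappa\p_y^2h_1,\\
\p_xu_1+\p_yu_2=0,\qquad \p_xh_1+\p_yh_2=0,\\
(u_1,u_2,\p_yh_1,h_2)|_{y=0}=0,\qquad \lim_{y\to\infty}(u_1,h_1)=(U,H),\\
(u_1,h_1)|_{t=0}=(u_{10},h_{10}).
\end{cases}
\end{equation}
Here $\mu,\kappa>0$ are arbitrary, and the outflow $(U,H,P)(t,x)$ satisfies
\begin{equation}\label{match}
U_t+UU_x-HH_x+P_x=0,\qquad H_t+UH_x-HU_x=0 .
\end{equation}
Liu, Xie and Yang \cite{LXY} proved that \eqref{bl} is locally well-posed in weighted Sobolev spaces if $\inf h_{10}>0$, with no monotonicity assumption on $u_{10}$. The subject of this paper is whether these solutions exist for all time.

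We use the coordinates proposed in \cite[Section 5]{LXY}. As long as $h_1>0$, the stream function
\[
\eta=\psi(t,x,y):=\int_0^yh_1(t,x,y')\,dy'
\]
can replace $y$. Let $W=(u,h)$ denote $(u_1,h_1)$ as a function of $(t,x,\eta)$. Derivatives of $u,h,W$ are always taken in these variables, and those of $u_i,h_i$ in $(t,x,y)$. Then \eqref{bl} becomes
\begin{equation}\label{main}
\begin{cases}
W_t+A(W)W_x=h^2\Lambda W_{\eta\eta}+\big((\mu-\kappa)hh_\eta u_\eta-P_x\big)e_1,\\
u|_{\eta=0}=h_\eta|_{\eta=0}=0,\qquad W|_{t=0}=W_0=(u_0,h_0),
\end{cases}
\end{equation}
where
\[
A(W)=\begin{pmatrix}u&-h\\-h&u\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}\mu&0\\0&\kappa\end{pmatrix},\qquad
e_1=\begin{pmatrix}1\\0\end{pmatrix}.
\]

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and set
\[
\|f\|_{H^{m,0}}^2=\sum_{j\le m}\|\p_x^jf\|^2,\qquad
\|f\|_{\cH}^2=\|f\|_{H^{2,0}}^2+\|f_\eta\|^2 .
\]
A datum $W_0$ is \emph{admissible} if $W_0-(U,H)|_{t=0}\in\cH$, $u_0|_{\eta=0}=0$ and $\inf h_0>0$. A solution of \eqref{main} on $[0,T]$ is \emph{strong} if $\inf h>0$ and
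\begin{equation}\label{class}
W-(U,H)\in L^\infty(0,T;\cH)\cap H^1(0,T;L^2),\qquad W_\eta\in L^2(0,T;\cH).
\end{equation}
Strong solutions give solutions of \eqref{bl}; see Section \ref{S2}. For statements in the original variables we use the norm
\[
\|f\|_{\cK^m}^2=\sum_{i+j\le m}\|\ly^j\p_x^i\p_y^jf\|^2,\qquad \ly=1+y .
\]
The space $\cK^m$ is the largest of the spaces $H^m_l$, $l\ge0$, of \cite{LXY}.

\begin{thm}\label{T1}
Let $U,H,P_x\in C^3([0,T]\times\bT)$ satisfy \eqref{match} and $H>0$. For every admissible datum, \eqref{main} has a unique strong solution on some interval $[0,T_*]$. The quantities $1/T_*$, $\sup 1/h$ and the norms in \eqref{class} are bounded in terms of $\mu,\kappa$, the outflow, and an upper bound for
\[
\|W_0-(U,H)|_{t=0}\|_{\cH}+\sup1/h_0 .
\]
In particular, this applies whenever $(u_{10},h_{10})-(U,H)|_{t=0}\in\cK^2$, $u_{10}|_{y=0}=0$ and $\inf h_{10}>0$.
\end{thm}

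In the remaining theorems the outflow is constant: $U\in\bR$, $H>0$ and $P_x=0$. Then $(u_1,h_1)=(\ub,H)$ is an exact solution, where
\[
\ub(t,y)=U\operatorname{erf}\big(y/\sqrt{4\mu t}\big)
\]
is the Stokes layer. Our main result is the following.

\begin{thm}\label{T2}
Let $W_{s0}$ be any admissible datum independent of $x$. There is $\ep>0$ such that, for every admissible $W_0$ with $\|W_0-W_{s0}\|_{\cH}\le\ep$, the strong solution is global and
\begin{equation}\label{limit}
\inf_{t,x,y}h_1>0,\qquad \lim_{t\to\infty}\|(u_1-\ub,\,h_1-H)(t)\|_{L^\infty(\Omega)}=0 .
\end{equation}
In particular, let $w_s=(u_s,h_s)(y)$ satisfy $w_s-(U,H)\in\cK^3$, $u_s(0)=0$ and $\inf h_s>0$. Then the conclusion holds whenever $u_{10}|_{y=0}=0$ and $\|(u_{10},h_{10})-w_s\|_{\cK^2}$ is small enough.
\end{thm}

The next theorem shows that a strong outer field allows data of any size.

\begin{thm}\label{T3}
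There are $c_0>0$ and $H_0\ge1$, depending only on $\mu$ and $\kappa$, with the following property. If $H\ge\max\{H_0,|U|\}$, $u_{10}|_{y=0}=0$ and
\[
\big\|\big(u_{10}-\ub(1,\cdot),\,h_{10}-H\big)\big\|_{\cK^2}\le c_0H^{3/4},
\]
then the strong solution is global and satisfies \eqref{limit}.
\end{thm}

Some restriction on the data is necessary.

\begin{thm}\label{T4}
Let $U=0$ and $H>0$. There are $T_1>0$ and $u_{10}\in C_c^\infty(\Omega)$, odd in $x$, such that the datum $(u_{10},H)$ has no strong solution on $[0,T_1]$. Nor is there a solution of \eqref{bl} with this datum such that $u_1$ is odd in $x$, $h_1$ is even in $x$, and
\begin{equation}\label{eul}
(u_1,h_1-H)\in L^\infty(0,T_1;\cK^3)\cap W^{1,\infty}(0,T_1;\cK^2),
\end{equation}
even if $h_1$ is allowed to change sign.
\end{thm}

\begin{rem}
The theorem of \cite{LXY} takes data in $H^{3m+2}_l$, $m\ge5$, with compatibility conditions of order $m$, and gives a local solution in $H^m_l$. That solution is strong, as one sees by applying Lemma \ref{L2}(i) to it and to its $y$-derivative. So it coincides with ours while it exists. The datum in Theorem \ref{T4} satisfies all the hypotheses of \cite{LXY}, and hence that theorem cannot be made global as it stands.
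\end{rem}

\begin{rem}
Let $U=0$ and $h_{10}\equiv H$. Theorem \ref{T5} and the scaling \eqref{scale} give a global solution for every $H>0$ if
\[
\|u_{10}\|_{H^{2,0}}+H^{-1/2}\|\p_yu_{10}\|\le\ep_0H^{3/4}.
\]
For the rescaled data of Theorem \ref{T4}, the left side equals $CH^{3/4}$ with $C$ independent of $H$. In this norm the exponent $3/4$ is therefore optimal.
\end{rem}

\begin{rem}
We do not characterize all data with global solutions. For instance, if $\mu=\kappa$ and the outflow is constant, then $h_1\pm u_1$ solve transport--diffusion equations without source. We do not know whether $\inf(h_{10}-|u_{10}|)>0$ then suffices for global regularity. We also do not follow the higher weighted norms of \cite{LXY} in time.
\end{rem}

We now describe earlier work. For the Prandtl equations, the classical theory of Oleinik \cite{OS} assumes a monotone velocity, and E and Engquist \cite{EE} showed that non-monotone solutions can blow up. For \eqref{bl}, the stabilizing role of a nonvanishing tangential field was found at the linear level in \cite{GP} and at the nonlinear level in \cite{LXY}. The local theory has since been extended to compressible flow \cite{HLY}, to zero resistivity \cite{LWXY} and to zero viscosity \cite{LiXu}. Without a condition on the field, there is a local theory in Gevrey classes \cite{LY}.

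Results on long times are more restrictive. For perturbations of $(0,1)$ of size $\ep$ in a weighted Sobolev space, Chen, Ren, Wang and Zhang \cite{CRWZ} obtained a lifespan of almost $\ep^{-2}$. Xie and Yang \cite{XY} obtained the same lifespan for analytic perturbations of shear flows, and asked whether solutions near the error function profile are global. Global analytic solutions were constructed by Liu and Zhang \cite{LZ} and by Li and Xie \cite{LX}, for outer velocities that decay in time.

The closest result to Theorem \ref{T2} is due to Li, Xu and Yang \cite{LXuY}. They prove global existence, with decay rates, on the half-plane for $\mu=\kappa=1$ and $(U,H)=(0,1)$. Their wall condition is $h_1=1$, which differs from the one in \eqref{bl}. Their perturbation has eight tangential derivatives, is small with the weight $e^{y^2/4}$, and has zero integral in $y$ for every $x$. Theorem \ref{T2} needs neither the weight nor the moment condition, and it allows any $\mu,\kappa,U$ and any shear flow. To our knowledge, it is the first global Sobolev result for the problem \eqref{bl}, and Theorem \ref{T4} is the first proof of breakdown from data with $\inf h_{10}>0$.

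The global results above rest on fast time decay. We use instead the classical fact that, in ideal MHD, the derivative along the field commutes with the material derivative. After differentiating along the field, every nonlinear term contains two normal derivatives and can be estimated by the dissipation. This suffices when $U=0$. When $U\ne0$, the Stokes layer produces the potential $\ub_y^2\sim U^2/t$, which is neither small nor integrable in time. For the $x$-dependent part of the solution we control it by the phase mixing of Alfv\'en waves, through a finite difference version of the cross term used in hypocoercivity \cite{BW,Vil}. For the $x$-average we use conservation of the area between field lines. Theorem \ref{T4} is proved by a virial argument in the spirit of Sideris \cite{Sid} and Xin \cite{Xin}, localized to a magnetic flux tube.

Section \ref{S2} collects preliminaries and states the basic result near the Stokes layer. Section \ref{S3} contains the a priori estimates. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}. Two technical lemmas are proved in the Appendix.

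\section{Preliminaries}\label{S2}

The letters $C$ and $c$ denote positive constants that may change from line to line. Integrals without a domain are over $\Omega$. We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$. For fixed $t$ and $\eta$, the norms of $L^p(\bT)$ and $H^m(\bT)$ are denoted by $|\cdot|_p$ and $|\cdot|_{H^m}$. For scalar quantities that depend only on $(t,\eta)$, $\|\cdot\|$ is the norm of $L^2(\bR_+)$.

\begin{lem}\label{L1}
{\rm(i)} For functions on $\Omega$,
\begin{gather}
\|f\|_\infty\le C\|f\|^{1/4}\|f\|_{H^{2,0}}^{1/4}\|f_\eta\|^{1/2}\le C\|f\|_{\cH},\label{emb}\\
\|f_x\|_\infty\le C\|f\|_{H^{2,0}}^{1/2}\|f_\eta\|_{H^{2,0}}^{1/2},\qquad
\|\p_x^if\|_\infty\le C_i\|f\|_{H^{2i+2,0}}^{1/2}\|f_\eta\|^{1/2}.\label{emb2}
\end{gather}
{\rm(ii)} We have $\sup_\eta|f|_2^2\le2\|f\|\|f_\eta\|$. If $f|_{\eta=0}=0$, then $\|f/\eta\|\le2\|f_\eta\|$.

\noindent{\rm(iii)} For a positive function $h$ on $\bT$ and $X=h\p_x$,
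\begin{equation}\label{GN}
\int_\bT(Xf)^4\,\frac{dx}h\le9|f|_\infty^2\int_\bT(X^2f)^2\,\frac{dx}h .
\end{equation}
\end{lem}

By \eqref{emb}, a strong solution is continuous in time with values in $L^\infty$, and $W(t)$ is admissible for every $t$.

We next relate \eqref{bl} to \eqref{main}. Put
\[
D=\p_t+u_1\p_x+u_2\p_y,\qquad X=h_1\p_x+h_2\p_y .
\]
The equations \eqref{bl}, together with the integral in $y$ of the second one, give
\begin{equation}\label{DX}
Du_1=Xh_1+\mu\p_y^2u_1-P_x,\quad Dh_1=Xu_1+\kappa\p_y^2h_1,\quad D\psi=\kappa\p_yh_1,\quad X\psi=0 .
\end{equation}
If $h_1>0$, then in the new variables
\begin{equation}\label{ops}
D=\p_t+u\p_x+\kappa hh_\eta\p_\eta,\quad X=h\p_x,\quad \p_y=h\p_\eta,\quad dx\,dy=\rho\,dx\,d\eta,\quad \rho:=1/h,
\end{equation}
and \eqref{main} follows. The second equation of \eqref{main} can be written as
\begin{equation}\label{mass}
\rho_t+(\rho u)_x=-\kappa h_{\eta\eta}.
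\end{equation}

Conversely, given a strong solution, define
\[
y=\int_0^\eta\rho\,d\eta',\qquad h_2=hy_x,\qquad u_2=y_t+uy_x+\kappa h_\eta .
\]
Then $y_\eta$ is bounded above and below, $y_x$ is locally bounded, and $y_t\in L^2_tL^\infty_{\rm loc}$ by \eqref{mass}. The chain rule gives \eqref{ops}, the identity $\p_xh_1+\p_yh_2=0$, and
\[
\p_xu_1+\p_yu_2=h\big(\rho_t+(\rho u)_x+\kappa h_{\eta\eta}\big)=0 .
\]
Thus $u_1,h_1$ belong to $H^1_{\rm loc}$ in $(t,x,y)$, have two $y$-derivatives in $L^2$, and solve \eqref{bl} almost everywhere. The following lemma compares the norms.

\begin{lem}\label{L2}
Let $M\ge1$, and let $w=(u_{10},h_{10})$ satisfy $h_{10}\ge1/M$. Denote by $f^*$ a function $f(x,y)$ expressed in the variables $(x,\eta)$ defined by $h_{10}$.

\noindent{\rm(i)} If $\|H\|_{C^2(\bT)}+\|h_{10}-H\|_{\cK^2}\le M$ for some $H=H(x)$, then $\|f^*\|_{\cH}\le C_M\|f\|_{\cK^2}$.

\noindent{\rm(ii)} Let $H$ be constant, and let $w_s=(u_s,h_s)(y)$ satisfy $h_s\ge1/M$ and
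\[
H+\|h_s-H\|_{\cK^2}+\sup_y\big(|w_s|+\ly|w_s'|+\ly^2|w_s''|\big)\le M .
\]
Let $W_s$ be $w_s$ expressed in its own variable $\eta=\int_0^yh_s$. If $N=\|w-w_s\|_{\cK^2}\le1$, then $\|w^*-W_s\|_{\cH}\le C_MN$. If $w$ is independent of $x$, the same holds with $N=\|w-w_s\|_{H^1(\bR_+)}$.
\end{lem}

For a constant outflow and any $\ell>0$, the scaling
\begin{equation}\label{scale}
(u_1,h_1)\mapsto\ell\,(u_1,h_1)(\ell t,x,\ell^{1/2}y),\qquad W\mapsto\ell\,W(\ell t,x,\ell^{-1/2}\eta)
\end{equation}
maps solutions to solutions and $(U,H)$ to $(\ell U,\ell H)$. So we may take $H=1$. Then the Stokes layer is $\bar W=(\ub(t,\eta),1)$. For $|U|\le U_0$ it satisfies
\begin{equation}\label{stokes}
\ub_\eta^2+|\ub_{\eta\eta}|\le\frac C{t+\eta^2},\qquad |\ub_{t\eta}|\le Ct^{-3/2}.
\end{equation}
Theorems \ref{T2} and \ref{T3} will be deduced from the next statement. It is essential that $\ep_0$ does not depend on $\tau$.

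\begin{thm}\label{T5}
Let $H=1$ and $|U|\le U_0$. There are $T_0\ge1$ and $\ep_0,C_0>0$, depending only on $\mu,\kappa,U_0$, with the following property. If $\tau\ge T_0$ and an admissible datum at time $\tau$ satisfies $\ep:=\|W(\tau)-\bar W(\tau)\|_{\cH}\le\ep_0$, then the strong solution exists for all $t\ge\tau$. The difference $V=W-\bar W$ satisfies $\|V\|_\infty\le1/2$ and
\begin{equation}\label{global}
\sup_t\|V\|_{\cH}^2+\int\|V_\eta\|_{\cH}^2\,dt\le C_0\ep^2,
\end{equation}
and $\|V(t)\|_\infty\to0$ as $t\to\infty$.
\end{thm}

\begin{rem}
Apart from the choice between Fourier series and Fourier integrals, the proof uses periodicity only to estimate terms that contain $\ub$. So for $U=0$, Theorem \ref{T5} also holds on the half-plane $\bR\times\bR_+$.
\end{rem}

\section{A priori estimates}\label{S3}

In this section the outflow is constant. We call a strong solution \emph{tangentially smooth} if $\p_x^j(W-(U,H))$ has the regularity \eqref{class} for every $j$. The computations below are justified for such solutions.

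\begin{prop}\label{P}
Let $H=1$ and $|U|\le U_0$. There are $T_0\ge1$ and $C_0$, depending only on $\mu,\kappa,U_0$, with the following property. Let $W$ be a tangentially smooth solution on $[\tau,T]$ with $\tau\ge T_0$. Put $V=W-\bar W=(\ut,b)$ and $\ep=\|V(\tau)\|_{\cH}$. If
\begin{equation}\label{boot}
\sup_{\tau\le t\le T}\|V\|_\infty\le\frac12,\qquad \int_\tau^T\|V_\eta\|_\infty^2\,dt\le1,
\end{equation}
then \eqref{global} holds on $[\tau,T]$.
\end{prop}

We estimate in turn the tangential derivatives, the $L^2$ norm and the normal derivative. We use the following functions of $(t,\eta)$:
\[
k=|W_\eta|_\infty,\qquad a=|W_{xx}|_2,\qquad q=|W_{xx\eta}|_2+ka .
\]

\subsection{Derivatives along the magnetic field}

The first estimate needs no smallness.

\begin{lem}\label{L3}
Let $W$ be a tangentially smooth solution with $|W|\le M$ and $h\ge1/M$. Put $E=\int\rho|X^2W|^2$. Then, with constants depending only on $\mu,\kappa,M$,
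\begin{equation}\label{tan}
c\|a\|^2\le E\le C\|a\|^2,\qquad E'+c\|q\|^2\le C\|ka\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $Z_j=X^jW$. The equation for $h$ gives
\[
(\p_t+u\p_x)Xf=X(\p_t+u\p_x)f+\kappa h^2h_{\eta\eta}f_x .
\]
The remaining part of $A(W)\p_x$ is a constant matrix times $X$, so it commutes with $X$. Hence
\begin{equation}\label{Zj}
\p_tZ_j+A(W)\p_xZ_j=\cV_j,\qquad \cV_j=X\cV_{j-1}+\kappa h^2h_{\eta\eta}\p_xZ_{j-1},
\end{equation}
where $\cV_0$ is the right side of \eqref{main}.

A \emph{monomial of type $(i,j)$} is a product of a constant, a power of $h$, and one or more derivatives of $u$ or $h$, called its factors. The factors carry in total $i$ derivatives in $x$ and $j$ derivatives in $\eta$, and no factor carries two derivatives in $\eta$.

By \eqref{Zj}, each component of $\cV_j$ is a sum of monomials of type $(j,2)$ and of terms $\Pi\,\p_x^if_{\eta\eta}$. Here $f\in\{u,h\}$, and $\Pi$ consists of a power of $h$ and of $x$-derivatives of total order $j-i$. The only such term with $i=j$ is $h^{j+2}\Lambda\p_x^jW_{\eta\eta}$. Writing $\Pi\,\p_x^if_{\eta\eta}=\p_\eta(\Pi\,\p_x^if_\eta)-\Pi_\eta\p_x^if_\eta$, we obtain
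\begin{equation}\label{struct}
\cV_j=\p_\eta\big(h^{j+2}\Lambda\p_x^jW_\eta+G_j\big)+F_j .
\end{equation}
Here $F_j$ is a sum of monomials of type $(j,2)$, and $G_j$ is a sum of monomials of type $(j,1)$ with at least two factors. The second components of $\cV_j$ and $G_j$ involve only $h$.

We apply \eqref{GN} with the weight $h$ and with the weight $1$. This gives
\[
|W_x|_4^2\le C\min\{a,|Z_2|_2\},\qquad |W_{x\eta}|_4^2\le Ckq .
\]
Since $Z_2=h^2W_{xx}+hh_xW_x$, it follows that $ca\le|Z_2|_2\le Ca$. This proves the first claim.

The monomials of type $(2,1)$ with at least two factors have the forms
\[
W_xW_{x\eta},\quad W_\eta W_{xx},\quad W_\eta W_x^2 .
\]
Those of type $(2,2)$ have the forms
\[
W_{x\eta}^2,\quad W_\eta W_{xx\eta},\quad W_\eta W_xW_{x\eta},\quad W_\eta^2W_{xx},\quad W_\eta^2W_x^2 .
\]
Since $ka\le q$, we conclude that
\begin{equation}\label{GF}
|G_2|_2+|\p_\eta Z_2-h^2W_{xx\eta}|_2\le C(kaq)^{1/2},\qquad |F_2|_2\le Ckq .
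\end{equation}

Multiply \eqref{Zj} with $j=2$ by $\rho Z_2$ and integrate. The off-diagonal part of $\rho A(W)$ is constant and symmetric, so it contributes nothing. By \eqref{mass},
\[
\frac12E'=\int\rho Z_2\cdot\cV_2-\frac\kappa2\int h_{\eta\eta}|Z_2|^2 .
\]
Insert \eqref{struct} and integrate by parts in $\eta$. There are no boundary terms. Indeed, $X^2u=0$ and $h_\eta=0$ at the wall, and every monomial in the second component of $h^4\Lambda W_{xx\eta}+G_2$ contains a factor $\p_x^ih_\eta$. Using \eqref{GF} and $ka\le q$, we find
\[
\frac12E'+\int h^5\Lambda W_{xx\eta}\cdot W_{xx\eta}\le C\int_0^\infty(ka)^{1/2}q^{3/2}\,d\eta .
\]
Add $\|ka\|^2$ to both sides and use Young's inequality. This gives \eqref{tan}.
\end{proof}

\subsection{Phase mixing in the Stokes layer}

From now on we assume the hypotheses of Proposition \ref{P}. Since
\begin{equation}\label{ka}
\|ka\|^2\le2\|\ub_\eta a\|^2+2\|V_\eta\|_\infty^2\|a\|^2,
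\end{equation}
we have to control $\|\ub_\eta a\|$. The idea is that Alfv\'en waves on neighboring field lines travel at different speeds, while diffusion keeps them close to each other.

\begin{lem}\label{L4}
If $T_0$ is large enough, then
\begin{equation}\label{step1}
\sup_{\tau\le t\le T}\|a\|^2+\int_\tau^T\big(\|q\|^2+\|\ub_\eta a\|^2\big)dt\le C\ep^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $p=X(h\pm u)$ and $\lambda=u\mp h$, with either choice of sign. By \eqref{Zj} and \eqref{struct},
\[
p_t+\lambda p_x=f,\qquad f=\p_\eta G+F,
\]
where $G$ and $F$ are sums of monomials of types $(1,1)$ and $(1,2)$. We have $p_x=\rho X^2(h\pm u)$. Poincar\'e's inequality on $\bT$ and \eqref{GF} therefore give
\begin{equation}\label{pb}
|p|_2+|p_x|_2\le Ca,\quad |p_{x\eta}|_2+|G|_2\le Cq,\quad |F|_2\le Ckq,\quad \sum_\pm|p_x|_2^2\ge ca^2 .
\end{equation}
By Lemma \ref{L1}(ii), $\sup_\eta|p_x|_2^2\le C\|a\|\|q\|$.

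Write $g^\sharp(\eta)=g(\eta+1)$, and define
\[
\cM=\sum_\pm\int\theta\,p\,p_x^\sharp,\qquad \theta=-\omega\ub_\eta,\qquad \omega=\min\{\eta,1\}.
\]
By \eqref{stokes},
\[
|\theta|\le Ct^{-1/2},\qquad |\theta_t|\le Ct^{-3/2},\qquad |\theta_\eta|\le Ct^{-1}+Ct^{-1/2}\mathbf 1_{\{\eta<1\}} .
\]
In particular $|\cM|\le Ct^{-1/2}\|a\|^2$. After an integration by parts in $x$,
\[
\cM'=\sum_\pm\Big(\int\theta_t\,p\,p_x^\sharp+\int\theta(\lambda^\sharp-\lambda)p_xp_x^\sharp+\int\theta\big(fp_x^\sharp-f^\sharp p_x\big)\Big)=:\sum_\pm(I_1+I_2+I_3).
\]
Clearly $|I_1|\le Ct^{-3/2}\|a\|^2$.

For $I_2$, we use $|\lambda^\sharp-\lambda-\ub_\eta|\le C(t^{-1}+\|V_\eta\|_\infty)$ to get
\[
I_2\le-\int\omega\ub_\eta^2p_xp_x^\sharp+Ct^{-3/2}\|a\|^2+C\|V_\eta\|_\infty\|a\|\|\ub_\eta a\| .
\]
Now $\|p_x^\sharp-p_x\|\le\|p_{x\eta}\|$, and $\omega=1$ for $\eta\ge1$. Hence
\[
-\int\omega\ub_\eta^2p_xp_x^\sharp\le-\|\ub_\eta p_x\|^2+\frac Ct\Big(\|p_x\|\|p_{x\eta}\|+\sup_\eta|p_x|_2^2\Big)\le-\|\ub_\eta p_x\|^2+\frac Ct\|a\|\|q\| .
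\]

In $I_3$ we integrate the terms containing $G$ by parts in $\eta$. No boundary term appears, because $\theta(t,0)=0$. By \eqref{pb},
\[
|I_3|\le Ct^{-1/2}\big(\|q\|^2+\|q\|^{3/2}\|a\|^{1/2}+\|W_\eta\|_\infty\|q\|\|a\|\big)+Ct^{-1}\|q\|\|a\| .
\]

Put $\gamma=t^{-3/2}+\|V_\eta\|_\infty^2$. Young's inequality gives
\[
t^{-1/2}\|q\|^{3/2}\|a\|^{1/2}\le t^{-1/6}\|q\|^2+t^{-3/2}\|a\|^2,
\]
and we also have $t^{-1/2}\|W_\eta\|_\infty^2\le C\gamma$. Collecting the estimates, we obtain
\begin{equation}\label{mix}
\cM'+c\|\ub_\eta a\|^2\le Ct^{-1/6}\|q\|^2+C\gamma\|a\|^2 .
\end{equation}
Add $L$ times \eqref{mix} to \eqref{tan} and use \eqref{ka}. Choose first $L$, and then $T_0$, large enough. For $t\ge T_0$ we get $|L\cM|\le E/2$ and
\[
(E+L\cM)'+c\big(\|q\|^2+\|\ub_\eta a\|^2\big)\le C\gamma\,(E+L\cM).
\]
By \eqref{boot}, $\int_\tau^T\gamma\,dt\le3$. Gronwall's inequality completes the proof.
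\end{proof}

\subsection{The $L^2$ estimate}

\begin{lem}\label{L5}
We have
\begin{equation}\label{step2}
\sup_{\tau\le t\le T}\|V\|^2+\int_\tau^T\|V_\eta\|^2\,dt\le C\ep^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $\ub_t=\mu\ub_{\eta\eta}$, the difference $V$ solves
\begin{equation}\label{eqV}
V_t+A(W)V_x=\Phi:=h^2\Lambda V_{\eta\eta}+\big((\mu-\kappa)hb_\eta u_\eta+\mu(h^2-1)\ub_{\eta\eta}\big)e_1,
\end{equation}
with $\ut=b_\eta=0$ at the wall. Multiply by $\rho V$, use \eqref{mass}, and integrate by parts. The terms in $b_\eta\ut\ut_\eta$ and $bb_\eta^2$ cancel, and we obtain
\begin{equation}\label{energy}
\frac12\frac d{dt}\int\rho|V|^2+\int h\Lambda V_\eta\cdot V_\eta=\int\ub_\eta\Big\{(\mu-\kappa)b_\eta\ut-\mu\p_\eta\big((h-\rho)\ut\big)\Big\}.
\end{equation}
We have $|h-\rho|\le C|b|$. Hardy's inequality and \eqref{stokes} give $\|\ub_\eta\ut\|\le C\|\ut_\eta\|$. So the right side of \eqref{energy} is at most $C(\|b_\eta\|+\|\ub_\eta b\|)\|V_\eta\|$, and it suffices to prove
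\begin{equation}\label{bb}
\int_\tau^T\big(\|b_\eta\|^2+\|\ub_\eta b\|^2\big)dt\le C\ep^2 .
\end{equation}

Let $\langle\cdot\rangle$ denote the mean over $\bT$, and put $r=\langle\rho\rangle-1$. By Poincar\'e's inequality,
\[
|\rho-1-r|_2\le Ca,\qquad |\rho_\eta-r_\eta|_2\le|\rho_{x\eta}|_2\le Cq .
\]
Consequently,
\begin{equation}\label{br}
|b|_2\le C(|r|+a),\qquad |b_\eta|_2\le C(|r_\eta|+q),\qquad \big|\langle h_\eta\rangle+\langle h^2\rangle r_\eta\big|\le Cq .
\end{equation}
Averaging \eqref{mass} gives $r_t=-\kappa\p_\eta\langle h_\eta\rangle$. Therefore
\[
\frac12\frac d{dt}\|r\|^2=\kappa\int_0^\infty r_\eta\langle h_\eta\rangle\,d\eta\le-c\|r_\eta\|^2+C\|q\|^2 .
\]
By \eqref{step1} and \eqref{br},
\begin{equation}\label{reta}
\int_\tau^T\big(\|r_\eta\|^2+\|b_\eta\|^2\big)dt\le C\ep^2 .
\end{equation}

It remains to bound $\ub_\eta r$. Let $R=\int_0^\eta r\,d\eta'$, so that
\[
R(t)=R(\tau)-\kappa\int_\tau^t\langle b_\eta\rangle\,ds .
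\]
An integration by parts and \eqref{stokes} give
\[
\|\ub_\eta r\|^2=-\int_0^\infty R\big(\ub_\eta^2r_\eta+2\ub_\eta\ub_{\eta\eta}r\big)d\eta\le C\Big\|\frac R{t+\eta^2}\Big\|\big(\|r_\eta\|+\|\ub_\eta r\|\big).
\]
We use $\int_0^\infty(t+\eta^2)^{-2}dt=\eta^{-2}$, and then Hardy's inequality both in $\eta$ and in $t$:
\begin{align*}
\int_\tau^T\Big\|\frac R{t+\eta^2}\Big\|^2dt&\le2\Big\|\frac{R(\tau)}\eta\Big\|^2+C\int_\tau^T\Big(\frac1{t-\tau}\int_\tau^t\|b_\eta\|\,ds\Big)^2dt\\
&\le C\|r(\tau)\|^2+C\int_\tau^T\|b_\eta\|^2dt .
\end{align*}
Hence $\int_\tau^T\|\ub_\eta r\|^2dt\le C\ep^2$ by \eqref{reta}. Together with \eqref{br} and \eqref{step1}, this proves \eqref{bb}.
\end{proof}

\subsection{The normal derivative and closure of the estimates}

Lemmas \ref{L4} and \ref{L5} bound $\sup_t\|V\|_{H^{2,0}}^2$ and $\int\|V_\eta\|_{H^{2,0}}^2dt$ by $C\ep^2$. Let $\sigma$ denote any nonnegative function of $t$ with $\int_\tau^T\sigma\,dt\le C\ep^2$. By \eqref{eqV} and \eqref{stokes},
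\begin{equation}\label{Phi}
\|\Phi-h^2\Lambda V_{\eta\eta}\|^2\le C\big(\|b_\eta\|^2+t^{-2}\|b\|^2+\|V_\eta\|_\infty^2\|V_\eta\|^2\big)\le\sigma+C\|V_\eta\|_\infty^2\|V_\eta\|^2 .
\end{equation}

Multiply \eqref{eqV} by $-V_{\eta\eta}$. At the wall, $A(W)V_x=-hb_xe_1$. Therefore
\[
\int A(W)V_x\cdot V_{\eta\eta}=\int_\bT(hb_x\ut_\eta)|_{\eta=0}\,dx-\int A(W_\eta)V_x\cdot V_\eta+\frac12\int A(V_x)V_\eta\cdot V_\eta .
\]
The last two integrals are at most
\[
C\big(\|\ub_\eta V_x\|+\|V_\eta\|_\infty\|V_x\|\big)\|V_\eta\|\le C\big(\|\ub_\eta a\|^2+\ep^2\|V_\eta\|_\infty^2+\|V_\eta\|^2\big)\le\sigma .
\]
Let $\beta(t)=|b_x(t,\cdot,0)|_2$. Lemma \ref{L1}(ii) gives $|\ut_\eta(t,\cdot,0)|_2^2\le2\|V_\eta\|\|V_{\eta\eta}\|$. Thus, for every $\delta>0$,
\begin{equation}\label{normal}
\frac d{dt}\|V_\eta\|^2+c\|V_{\eta\eta}\|^2\le\delta\big(\beta^2+\|V_{\eta\eta}\|^2\big)+C_\delta\sigma+C\|V_\eta\|_\infty^2\|V_\eta\|^2 .
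\end{equation}

The dissipation alone does not bound $\beta$, since $b$ does not vanish at the wall. We recover this quantity from the wave structure. Let $\Omega_1=\bT\times(0,1)$ and $\mathcal N=\int_{\Omega_1}\ut\,b_x$, so that $|\mathcal N|\le C\ep^2$. Writing $\Phi=(\Phi_1,\Phi_2)$, we get from \eqref{eqV}
\[
\mathcal N'=\int_{\Omega_1}(\ut_tb_x-\ut_xb_t)=\int_{\Omega_1}\big(hb_x^2-h\ut_x^2+\Phi_1b_x-\Phi_2\ut_x\big).
\]
Since $\ut_x$ vanishes at the wall, $\|\ut_x\|_{L^2(\Omega_1)}\le\|V_{x\eta}\|$. Moreover $\beta\le\|b_x\|_{L^2(\Omega_1)}+\|V_{x\eta}\|$. It follows that
\[
c\beta^2\le\mathcal N'+C\|V_{x\eta}\|^2+C\|\Phi\|^2 .
\]
By \eqref{Phi}, this gives
\[
\int_\tau^t\beta^2ds\le C\ep^2+C\int_\tau^t\big(\|V_{\eta\eta}\|^2+\|V_\eta\|_\infty^2\|V_\eta\|^2\big)ds .
\]
Insert this into the time integral of \eqref{normal} and fix $\delta$ small. Gronwall's inequality and \eqref{boot} yield
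\[
\sup_{\tau\le t\le T}\|V_\eta\|^2+\int_\tau^T\|V_{\eta\eta}\|^2dt\le C\ep^2 .
\]
This completes the proof of Proposition \ref{P}. \qed

\section{Existence and uniqueness}\label{S4}

\subsection{Local existence}

Fix a smooth function $\chi$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. In this subsection and the next, we put $W^\flat=(U\chi(\eta),H)$ and $V=W-W^\flat$. Then \eqref{main} reads
\begin{equation}\label{loc}
V_t=-A(W)V_x-A(V)W^\flat_x+\p_\eta(h^2\Lambda W_\eta)+Q+F,
\end{equation}
where
\[
Q=(\mu-\kappa)hh_\eta u_\eta e_1-2hh_\eta\Lambda W_\eta,\qquad F=-W^\flat_t-A(W^\flat)W^\flat_x-P_xe_1 .
\]
By \eqref{match}, $F$ vanishes for $\eta\ge1$.

Let $\Pi_n$ be the orthogonal projection in $L^2$ that keeps the frequencies of size at most $n$ in $x$ and in $\eta$. In $\eta$ we use the sine transform for the first component and the cosine transform for the second. The range of $\Pi_n$ is invariant under $\p_x$ and $\p_\eta^2$, and all Sobolev norms are equivalent on it. Its elements satisfy the boundary conditions in \eqref{main}. Moreover, $\Pi_nV(0)\to V(0)$ in $\cH$.

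Applying $\Pi_n$ to the right side of \eqref{loc} gives an ordinary differential equation in this range, which we solve with datum $\Pi_nV(0)$. We omit the index $n$. By \eqref{emb}, we can fix $M$ such that $|W(0)|\le M/2$ and $h(0)\ge2/M$ for all large $n$. We work on the time interval where $|W|\le M$ and $h\ge1/M$.

Let $m=2$, or any $m\ge2$ if the outflow is constant. We use the Gagliardo--Nirenberg--Moser inequality on $\bT$ (see \cite[Chapter 13]{Tay}):
\[
|\p_x^if\,\p_x^{j-i}g|_2\le C\big(|g|_\infty|f|_{H^m}\big)^{i/j}\big(|f|_\infty|g|_{H^m}\big)^{1-i/j},\qquad 0\le i\le j,\quad 1\le j\le m .
\]
The coefficients coming from $W^\flat$ are estimated in $C^m$. With $k=|W_\eta|_\infty$ as before, we obtain for $j\le m$ and any $\delta>0$
\begin{gather*}
|[\p_x^j,A(W)]V_x|_2\le C(1+|V_x|_\infty)|V|_{H^m},\qquad
|Q|_{H^m}\le Ck|W_\eta|_{H^m}+Ck^2|V|_{H^m},\\
|[\p_x^j,h^2]W_\eta|_2\le\delta|W_\eta|_{H^m}+C_\delta\big(k|V|_{H^m}+|W_\eta|_2\big).
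\end{gather*}
Put
\[
\cE_m=1+\|V\|_{H^{m,0}}^2+\|V_\eta\|^2,\qquad \Gamma=1+\|V_x\|_\infty+\|V_\eta\|_\infty^2 .
\]
Test the equation with $\sum_{j\le m}(-\p_x^2)^jV$. Since $A$ is symmetric and the boundary terms vanish,
\[
\frac d{dt}\|V\|_{H^{m,0}}^2+c\|V_\eta\|_{H^{m,0}}^2\le C\Gamma\cE_m .
\]
The right side of \eqref{loc} equals $h^2\Lambda V_{\eta\eta}+\mathcal R$ with $\|\mathcal R\|^2\le C\Gamma\cE_2$. Testing with $-V_{\eta\eta}$ and adding, we get
\begin{equation}\label{tame}
\cE_m'+c\big(\|V_\eta\|_{H^{m,0}}^2+\|V_{\eta\eta}\|^2\big)\le C\Gamma\cE_m .
\end{equation}

Let $\cD=\|V_\eta\|_{\cH}^2$. By \eqref{emb} and \eqref{emb2},
\[
\Gamma\le C\big(1+\cE_2^{1/4}\cD^{1/4}+\cE_2^{1/4}\cD^{3/4}\big).
\]
Hence $\cE_2'+c\cD\le C\cE_2^5$. On a short time interval this bounds $\cE_2$, $\int\cD\,dt$, $\int\Gamma\,dt$ and $\int\|V_t\|^2dt$. Then \eqref{emb} gives $\|V(t)-V(0)\|_\infty\le Ct^{1/8}$. So the conditions $|W|\le M$ and $h\ge1/M$ persist up to a time $T_*$ that is independent of $n$ and is controlled as stated in Theorem \ref{T1}.

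By the Aubin--Lions lemma, along a subsequence $V$ converges locally uniformly and $V_\eta$ converges in $L^2_{\rm loc}$. The right side of \eqref{loc} is bounded in $L^2_tL^2$, and so it converges weakly. The limit is a strong solution.

Suppose now that the outflow is constant and that $\p_x^jV(0)\in\cH$ for all $j$. Since $\int\Gamma\,dt$ is bounded, \eqref{tame} bounds every $\cE_m$ on the same interval $[0,T_*]$. By \eqref{emb2}, every $\p_x^iV$ is then bounded. Testing with $-(-\p_x^2)^jV_{\eta\eta}$ gives
\[
\frac d{dt}\|\p_x^jV_\eta\|^2+c\|\p_x^jV_{\eta\eta}\|^2\le C_j\Gamma\big(1+\|V_\eta\|_{H^{j,0}}^2\big)+C_j\sum_{i<j}\|\p_x^iV_{\eta\eta}\|^2 .
\]
By induction on $j$, the solution is tangentially smooth on $[0,T_*]$.

\subsection{Uniqueness}

Let $W$ and $\widehat W$ be strong solutions with the same outflow, and let $Y=W-\widehat W$. Then
\[
Y_t+A(W)Y_x+A(Y)\widehat W_x=\p_\eta\big(h^2\Lambda Y_\eta+(h^2-\widehat h^2)\Lambda\widehat W_\eta\big)+Q-\widehat Q,
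\]
and
\[
|Q-\widehat Q|\le C\big(|W_\eta|+|\widehat W_\eta|\big)|Y_\eta|+C|\widehat W_\eta|^2|Y| .
\]
Testing with $Y$, we obtain
\begin{equation}\label{diff}
\frac d{dt}\|Y\|^2+c\|Y_\eta\|^2\le C(\Gamma+\widehat\Gamma)\|Y\|^2 .
\end{equation}
Since $\Gamma+\widehat\Gamma$ is integrable in time, uniqueness follows. The last sentence of Theorem \ref{T1} follows from Lemma \ref{L2}(i), and that theorem is proved. \qed

We record two consequences for constant outflows.

First, if the maximal existence time $T^*$ is finite, then
\begin{equation}\label{crit}
\|W(t)-(U,H)\|_{\cH}+\sup1/h(t)\to\infty\qquad\text{as }t\to T^* .
\end{equation}
Tangential smoothness of the datum persists on $[0,T^*)$.

Second, any admissible datum can be approximated in $\cH$ by truncating its Fourier series in $x$. Suppose that the resulting tangentially smooth solutions exist on $[0,T]$, with uniform bounds for $1/h$ and for the norms in \eqref{class}. By \eqref{diff}, they converge in $C([0,T];L^2)$ to the strong solution with the original datum, and this solution inherits their bounds. In particular, \eqref{tan} and Gronwall's inequality show that the solution in Theorem \ref{T1} satisfies
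\begin{equation}\label{xx}
\|W_{xx}(t)\|\le C\|W_{xx}(0)\|,\qquad 0\le t\le T_*,
\end{equation}
where $C$ is controlled by the same quantities as $T_*$.

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{T5}]
Here again $V=W-\bar W$. Suppose first that the datum is tangentially smooth. By \eqref{emb}, we can choose $\ep_0$ so small that \eqref{global} implies \eqref{boot} with $1/4$ and $1/2$ in place of $1/2$ and $1$. Proposition \ref{P} and continuity then show that \eqref{boot} and \eqref{global} hold throughout the maximal interval of existence. By \eqref{crit}, this interval is $[\tau,\infty)$. Fourier truncation in $x$ does not increase $\ep$, so the general case follows by approximation.

By \eqref{emb} and \eqref{global},
\[
\int_\tau^\infty\|V\|_\infty^4\,dt\le C\ep^2\int_\tau^\infty\|V_\eta\|^2dt<\infty .
\]
By \eqref{eqV}, the integrals $\int_t^{t+1}\|V_t\|^2ds$ are uniformly bounded. So \eqref{emb} shows that $V$ is uniformly continuous in time with values in $L^\infty$. Hence $\|V(t)\|_\infty\to0$.
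\end{proof}

The conclusion of Theorem \ref{T5} implies \eqref{limit}. Indeed, $y$ and $\eta$ are comparable and $|y-\eta|\le C\eta\|b\|_\infty$. So \eqref{stokes} gives $|\ub(t,y)-\ub(t,\eta)|\le C\|b\|_\infty$. A fixed shift of time in $\ub$ does not affect \eqref{limit}.

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{scale} we may take $H=1$. In the original variables, the solution $w_s(t,y)$ with datum $W_{s0}$ solves two heat equations, one with a Dirichlet and one with a Neumann condition. By the maximum principle, its second component stays above its initial infimum. So it defines a global strong solution $W_s$.

For $t\ge1$, the difference $w_s-(\ub,1)$ is the heat flow of an $L^2$ function, and therefore it tends to zero in $H^1(\bR_+)$. Apply the last sentence of Lemma \ref{L2}(ii), with $(\ub(t,\cdot),1)$ as the reference profile. We find $T_2\ge T_0$ such that
\[
\|W_s(t)-\bar W(t)\|_{\cH}\le\ep_0/2\qquad\text{for }t\ge T_2 .
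\]

On $[0,T_2+1]$, the quantities $\|W_s-(U,1)\|_{\cH}$ and $1/h_s$ are bounded. Theorem \ref{T1} thus gives $T_*\le1$ and $\ep_1>0$ with the following property. If $t_0\le T_2$ and
\[
\delta:=\|W(t_0)-W_s(t_0)\|_{\cH}\le\ep_1,
\]
then $W$ exists on $[t_0,t_0+T_*]$ with uniform bounds. Put $Y=W-W_s$ and note that $Y_{xx}=W_{xx}$. By \eqref{diff} and \eqref{xx},
\[
\sup_{t_0\le t\le t_0+T_*}\|Y\|_{H^{2,0}}^2+\int_{t_0}^{t_0+T_*}\|Y_\eta\|^2dt\le C\delta^2 .
\]
So $\|Y(t_1)\|_{\cH}\le C\delta$ for some $t_1\in[t_0+T_*/2,t_0+T_*]$.

After at most $2T_2/T_*+1$ such steps we reach a time $\tau\ge T_2$. If $\ep$ is small enough, every step is allowed and $\|Y(\tau)\|_{\cH}\le\ep_0/2$. Theorem \ref{T5} then applies at time $\tau$. The statement in the original variables follows from Lemma \ref{L2}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply \eqref{scale} with $\ell=1/H$. The outflow becomes $(U/H,1)$, with $|U/H|\le1$. The profile $\ub(1,\cdot)$ becomes the Stokes layer of this outflow at time $H$. For $H\ge1$ we have
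\[
\|H^{-1}f(x,H^{-1/2}y)\|_{\cK^2}\le H^{-3/4}\|f\|_{\cK^2}.
\]
So the new datum lies within $c_0$ of that layer in $\cK^2$. For small $c_0$, its magnetic component is at least $1/2$. By \eqref{stokes}, Lemma \ref{L2}(ii) applies with $M$ independent of $H$, and gives $\|W_0-\bar W(H)\|_{\cH}\le Cc_0$. We conclude by Theorem \ref{T5} with $U_0=1$, $\tau=H$ and $H_0=T_0$.
\end{proof}

\section{Breakdown in finite time}\label{S5}

We now prove Theorem \ref{T4}, working in the original variables. By \eqref{scale}, it is enough to treat one value of $H$.

Let $\delta\in(0,1)$ be a small number, to be fixed at the end, and let $\square=(-\pi,\pi)\times(0,1)$. Choose $u_*\in C_c^\infty(\square)$, odd in $x$, and $\chi\in C_c^\infty(0,1)$ such that
\[
\|u_*-x\|_{L^2(\square)}\le\delta,\qquad 0\le\chi\le1,\qquad \int_0^1(1-\chi)\le\delta .
\]
We take
\[
H=\delta,\qquad h_{10}\equiv H,\qquad u_{10}(x,y)=u_*(x,y/L),
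\]
where $L\ge1$ will be large. The fluid in the layer expands almost linearly towards the line $x=\pm\pi$. By symmetry it cannot cross this line, and we show that the field is too weak to stop it.

Suppose that a solution of either kind described in Theorem \ref{T4} exists on $[0,1]$. The problem \eqref{main} is invariant under $(u,h)(x)\mapsto(-u,h)(-x)$. So a strong solution has the stated parity, by uniqueness. In both cases \eqref{DX} holds, and $u_1=0$ on $x=\pm\pi$.

Put $b=h_1-H$ and $E=\|u_*\|_{L^2(\square)}^2$. We have the energy identity
\begin{equation}\label{en}
\|(u_1,b)(t)\|^2+2\int_0^t\big(\mu\|\p_yu_1\|^2+\kappa\|\p_yb\|^2\big)ds=LE .
\end{equation}
For strong solutions, this is the computation \eqref{energy} with $\ub=0$. In the class \eqref{eul}, it follows by multiplying the first two equations in \eqref{DX} by $u_1$ and $b$. There is no contribution from $y=\infty$, because $u_2$ and $h_2$ are $O(\sqrt y)$.

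We localize to a flux tube by setting
\[
\Theta=\chi\Big(\frac\psi{HL}\Big),\qquad \dot\Theta=\frac1{HL}\chi'\Big(\frac\psi{HL}\Big),\qquad [f]=\frac1L\int_0^\infty\!\!\int_{-\pi}^\pi f\,\Theta\,dx\,dy .
\]
Then
\[
X\Theta=0,\qquad D\Theta=\kappa\dot\Theta\,\p_yh_1,\qquad \p_y\Theta=\dot\Theta h_1 .
\]
Let $\beta=\|b(t,x,\cdot)\|_{L^2(\bR_+)}$. We have
\[
\psi\ge Hy-\beta\sqrt y\ge\frac{Hy}2-\frac{\beta^2}{2H}.
\]
So $\Theta$ and $\dot\Theta$ are supported in the region $y\le2L+\beta^2/H^2$. This region is bounded, and by \eqref{en} its area is at most $C_\delta L$.

Define
\[
M=[1],\qquad S=[x^2],\qquad N=[xu_1],\qquad K=[u_1^2].
\]
Both vector fields are divergence free, and $u_1=0$ on $x=\pm\pi$. Hence
\begin{align*}
M'&=\frac\kappa L\int\dot\Theta\,\p_yh_1,\qquad\qquad S'=2N+\frac\kappa L\int x^2\dot\Theta\,\p_yh_1,\\
N'&=K-[h_1^2]+\frac{2\pi}L\int_0^\infty(h_1^2\Theta)|_{x=\pi}\,dy+\frac1L\int x\dot\Theta\big(\kappa u_1\p_yh_1-\mu h_1\p_yu_1\big).
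\end{align*}
The integral over $x=\pi$ is nonnegative, whatever the sign of $h_1$.

By \eqref{en}, the bound on the area and the Cauchy--Schwarz inequality, each of the three terms containing $\dot\Theta$ has $L^1(0,1)$ norm at most
\[
C_\delta L^{-2}\cdot L^{1/2}\cdot L^{1/2}=C_\delta/L .
\]
Fix $L$ so that this is at most $\delta$. From now on, the constants are independent of $\delta$.

We have $M\le2\pi+\delta$. By \eqref{en}, $L^{-1}\|b\|^2\le E-K$. Therefore
\[
[h_1^2]\le\big(\sqrt{E-K}+H\sqrt M\big)^2\le E-K+C\delta .
\]
We arrive at
\begin{equation}\label{ode}
S'=2N+r_1,\qquad N'\ge2K-E+r_2,\qquad \|r_1\|_{L^1(0,1)}+\|r_2\|_{L^1(0,1)}\le C\delta .
\end{equation}

At $t=0$ we have $\Theta=\chi(y/L)$. So each of $E$, $S(0)$ and $N(0)$ differs by at most $C\delta$ from
\[
S_0:=\int_\square x^2\,dx\,dy=\frac{2\pi^3}3 .
\]
With $s=1+t$, consider
\[
\mathcal I=s^2E-2sN+S=s^2(E-K)+\big[(su_1-x)^2\big]\ge s^2(E-K).
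\]
Then $\mathcal I(0)\le C\delta$, and \eqref{ode} gives
\[
\mathcal I'\le4s(E-K)+|r_1|+4|r_2|\le\frac4s\,\mathcal I+|r_1|+4|r_2| .
\]
By Gronwall's inequality, $E-K\le\mathcal I\le C\delta$ on $[0,1]$. Returning to \eqref{ode}, we find $N(t)\ge S_0(1+t)-C\delta$, and then
\[
S(1)\ge4S_0-C\delta .
\]
On the other hand,
\[
S(1)\le\pi^2M(1)\le3S_0+C\delta .
\]
For small $\delta$ these two bounds are incompatible. This proves Theorem \ref{T4}. \qed

\appendix
\section{Some inequalities}

\begin{proof}[Proof of Lemma \ref{L1}]
(i) Let $f_j(\eta)$ be the Fourier coefficients of $f$, and put $\alpha_j=\|f_j\|$ and $\beta_j=\|f_j'\|$. Then $\sup|f_j|^2\le2\alpha_j\beta_j$. H\"older's inequality gives
\[
\|\p_x^if\|_\infty\le C\sum_j|j|^i(\alpha_j\beta_j)^{1/2}\le C\|f_\eta\|^{1/2}\Big(\sum_j\gamma_j^{2/3}\Big)^{3/4},\qquad \gamma_j=|j|^{2i}\alpha_j .
\]
For $N\ge1$, splitting the sum at $|j|=N$ gives
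\[
\sum_j\gamma_j^{2/3}\le CN^{2/3}\Big(\sum_j\gamma_j^2\Big)^{1/3}+CN^{-2/3}\Big(\sum_jj^4\gamma_j^2\Big)^{1/3}.
\]
The choice $i=0$, $N^2=\|f\|_{H^{2,0}}/\|f\|$ yields \eqref{emb}. The choice $N=1$ yields the second inequality in \eqref{emb2}. For the first one, apply H\"older's inequality with exponents $2,4,4$ to
\[
\sum_{j\ne0}|j|^{-1}(j^2\alpha_j)^{1/2}(j^2\beta_j)^{1/2}.
\]

(ii) The first bound follows by integrating $\p_\eta|f|_2^2$. The second is Hardy's inequality.

(iii) An integration by parts gives
\[
\int_\bT(Xf)^4\frac{dx}h=\int_\bT(Xf)^3f_x\,dx=-3\int_\bT f\,(Xf)^2X^2f\,\frac{dx}h .
\]
The Cauchy--Schwarz inequality now gives \eqref{GN}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Write $h_1=h_{10}$, $h_2=-\int_0^y\p_xh_1\,dy'$ and $G=h_2/\ly$. The function $h_1$ is bounded above and below. By \eqref{ops},
\[
\p_\eta f^*=(h_1^{-1}\p_yf)^*,\qquad \p_x^2f^*=\big(h_1^{-2}X^2f-h_1^{-3}Xh_1\,Xf\big)^*,
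\]
where $Xf=h_1\p_xf+G\ly\p_yf$ and
\begin{equation}\label{X2}
X^2f=h_1^2\p_x^2f+2h_1G\ly\p_x\p_yf+G^2\ly^2\p_y^2f+Xh_1\,\p_xf+(h_1\p_xG-G\p_xh_1)\ly\p_yf .
\end{equation}

(i) For $j=0,1$ we have
\[
|\p_x^jG|\le|\p_x^{j+1}H|+\|\p_x^{j+1}(h_1-H)\|_{L^2_y}.
\]
Hence $G\in L^\infty$ and $\p_xG\in L^2_xL^\infty_y$. If $f\in\cK^2$, then $\p_xf$ and $\ly\p_yf$ belong to $H^1(\Omega)$, and so to $L^2\cap L^4\cap L^\infty_xL^2_y$. In the same way, $\p_xh_1$ and $Xh_1$ belong to $L^\infty+L^4$. So $Xh_1\,Xf$ and every term of \eqref{X2} are bounded in $L^2$ by $C_M\|f\|_{\cK^2}$.

(ii) Let $b=h_1-h_s$, and let $y(x,\eta)$ and $y_s(\eta)$ be the two inverse changes of variables. Then
\[
w^*-W_s=(w-w_s)^*+Z,\qquad Z=w_s(y)-w_s(y_s).
\]
The first term is bounded by part (i).

The numbers $y$ and $y_s$ are comparable, and $|y-y_s|\le C\int_0^y|b|\,dy'$. The bounds on $w_s'$ and $w_s''$ therefore give
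\[
|Z|+|Z_\eta|\le C|b|+\frac C{\ly}\int_0^y|b|\,dy' .
\]
By Hardy's inequality, $\|Z\|+\|Z_\eta\|\le C\|b\|$. If $w$ is independent of $x$, only these bounds and $\|(w-w_s)^*\|_{H^1}\le C\|w-w_s\|_{H^1}$ are needed. This proves the last sentence of the lemma.

In general it remains to bound $Z_{xx}=\p_x^2w_s^*$. Now $h_2=-\int_0^y\p_xb\,dy'$, so Hardy's inequality and Sobolev embedding give
\[
\|G\|_\infty+\|G\|+\|\p_xG\|+\|\p_xh_1\|+\|Xh_1\|\le CN .
\]
The functions $\ly w_s'$ and $\ly^2w_s''$ are bounded. Formula \eqref{X2} with $f=w_s$ then gives $\|Z_{xx}\|\le CN$.
\end{proof}

\end{document}
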